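# Traceless plus pure trace: short proofs of Fiore's q-symmetrizer recursion and Laplacian formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fiore's paper [F] has two main results.

- **Proposition 1** gives a recursion for the $GL_q(N)$- and $SO_q(N)$-covariant symmetrizers and antisymmetrizers.
- **Proposition 9** computes the Hodge Laplacian on forms over $\mathbb R_q^N$.

We prove both in full, as Theorems 1 and 2. We also recover the $\varepsilon$-tensor formula that links them. The statements are Fiore's, and our contribution is to simplify the proofs.

### Previous proofs

Fiore proves the recursion by expanding a nine-term product and solving three coupled recurrences, two of them nonlinear. Heckenberger and Schüler [HS1] had earlier proved an equivalent, longer recursion by a case analysis.

The shortest proof I know uses Baxterized elements ([OP, Proposition 2.2]; see also [I]). It rests on the spectral Yang–Baxter equation in the Birman–Murakami–Wenzl (BMW) algebra. That equation is a two-parameter identity between two 27-term products, and it carries the work.

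Tuba and Wenzl [TW, Lemma 7.6] obtain the antisymmetric case within the theory of BMW algebras, by comparison with the Hecke antisymmetrizer. Their approach is the closest in spirit to ours. Other constructions appear in [IMO, DHS, MS].

For the Laplacian formula with general $N$, the only proof I know is Fiore's. It uses an operator-valued frame, a realization of $U_qso(N)$ by differential operators, and the quantum determinants of the FRT generators. It then makes separate index calculations in degree $0$, degree $N$ and the remaining degrees, and solves a nonlinear system for the normalizing constants.

### What is new

1. **The recursion follows from one three-term substitution and one scalar identity.** We split tensors orthogonally into traceless and pure-trace parts. On the first part the Hecke-algebra argument applies unchanged. On the second, transposition reduces the claim to the vanishing of one number. No spectral Yang–Baxter equation or BMW representation theory is used.

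2. **The Laplacian formula follows from the classical argument, with each integer $p$ replaced by a number $\langle p\rangle$.** This number is the normalized coefficient of the trace term in the recursion. The scalar identity just mentioned supplies the normalizations. Bilinearity of the Hodge map follows from naturality of the braiding, so the frame is not needed.

The inputs are the standard properties of the braid matrix [FRT] and of the differential calculus [CSW, OZ], all stated below.

Several ingredients are borrowed. Induction on projections by partial traces goes back to Wenzl [W]. Describing Hodge maps by contractions, and Laplacians by a Clifford relation, is classical; for quantum versions see [H, HS2, M]. The two symmetries of $\varepsilon$ in Lemma 3 are due to Fiore [F94] and Steinacker [S], and we reprove them.

## 2. The recursion

### Setting

Let $q=e^h$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. We do linear algebra over the ordered field $\mathbb R((h))$. Let $V$ have dimension $N\ge2$ and basis $e_i$. Give $V^{\otimes l}$ its standard positive definite scalar product. A subscript on an operator indicates the first slot on which it acts.

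The braid matrix $R$ of [FRT] is symmetric and satisfies $R_1R_2R_1=R_2R_1R_2$. Its spectral decomposition is
$$R=q\,\Pi^+-q^{-1}\Pi^-+\nu\,\Pi^0,\qquad \nu=q^{1-N}.$$

For $gl(N)$ we have $\Pi^0=0$, and we put $E=0$.

For $so(N)$ the index set is symmetric about $0$. The metric $g_{ij}=g^{ij}=q^{\rho_j}\delta_{i,-j}$, with $\rho_{-j}=-\rho_j$, is its own inverse. Put
$$\cup=g^{ij}e_i\otimes e_j,\qquad \cap=\cup^T,\qquad E=\cup\cap .$$
Thus $\cup_i$ inserts the slots $i,i+1$, and $\cap_i$ contracts them. The standard relations are
$$E=D\,\Pi^0,\quad D=\cap\cup=1+[N-1],\quad \cap_1\cup_2=\cap_2\cup_1=1,\quad \cap_1R_2^{\pm1}=\cap_2R_1^{\mp1}.\tag{1}$$
They are invariant under left–right reflection. If $R,E$ and $R',E'$ act at adjacent positions, (1) gives
$$E'RR'=E'E,\qquad ER'R=EE',\qquad EE'E=E.\tag{2}$$

To *close the last slot* of $Y\in\operatorname{End}V^{\otimes l}$ is to form $\operatorname{cl}Y=\cap_l(Y\otimes1)\cup_l$. By (1),
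$$\operatorname{cl}1=D,\qquad \operatorname{cl}R_{l-1}=\nu^{-1},\qquad \operatorname{cl}E_{l-1}=1,\qquad E_lYE_l=(\operatorname{cl}Y)E_l.\tag{3}$$

Take $t=q$ for symmetrizers and $t=-q^{-1}$ for antisymmetrizers. Let $P_l$ be the orthogonal projector onto
$$S_l=\{v\in V^{\otimes l}:\ R_iv=tv\text{ for all }i<l\}.$$
Then $P_0=1$, $P_1=1$, and each $E_i$ kills $S_l$. Put $s=t\nu$ and $a_0=\gamma_0=0$. For $l\ge1$ put
$$a_l=\frac{t^{2l}-1}{t^2-1},\qquad \gamma_l=\frac{s\,(t^{2l}-1)}{s-t^{2l}},\qquad M^{(l)}=\frac{1+ta_lR+\gamma_lE}{a_{l+1}}.$$
Substituting $t=\pm q^{\pm1}$ gives Fiore's matrix $M^{\pm,l+1}$:
$$M^{(l)}=\frac1{[l+1]}\Big(q^{\mp l}\pm[l]R+\frac{(q^{\pm2}-1)[l]}{q^{\pm1}\mp q^{N-1\pm2l}}\,E\Big).$$

**Theorem 1.** For $gl(N)$ and $so(N)$, both values of $t$, and all $l\ge1$,
$$P_{l+1}=(P_l\otimes1)\,M^{(l)}_l\,(P_l\otimes1)=(1\otimes P_l)\,M^{(l)}_1\,(1\otimes P_l).$$
Moreover:

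- (a) The symmetric matrix $P_l$ has the same rank as its classical counterpart. It is the only idempotent of that rank satisfying $R_iP_l=P_lR_i=tP_l$ for all $i<l$. Hence it is Fiore's $\mathcal P^{\pm,l}$.
- (b) For $so(N)$, it commutes with the matrix $G_{i_1\dots i_l,\,k_1\dots k_l}=g_{i_1k_l}\cdots g_{i_lk_1}$ and with $G^T$.

### Proof of the recursion

The two formulas are mirror images, so we prove the first, by induction on $l$. On $V^{\otimes(l+1)}$ write
$$P=P_l,\quad Q=P_{l-1},\quad R=R_l,\quad E=E_l,\quad R'=R_{l-1},\quad E'=E_{l-1}.$$
Then $Q$ commutes with $R$ and $E$, and $QP=P$, $R'P=tP$, $E'P=0$. We must show that the symmetric matrix
$$X=P(1+ta_lR+\gamma_lE)P$$
equals $a_{l+1}P_{l+1}$. It acts on $S_{l+1}$ as $1+t^2a_l=a_{l+1}$. So it suffices to show that $\operatorname{im}X\subseteq S_{l+1}$.

The induction hypothesis is
$$a_lP=Q(1+ta_{l-1}R'+\gamma_{l-1}E')Q.\tag{4}$$
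For $l=1$ this is trivial, with the primed terms absent. Substitute (4) for the left factor $P$ in the term $ta_lPRP$ of $X$. Since $tE'RP=E'EP$ by (2), we get
$$X=(1+tR)P+t^2a_{l-1}\,QR'RP+(\gamma_{l-1}QE'+\gamma_lP)\,EP.\tag{5}$$

**Traceless part.** Suppose $Pw=w$ and $Ew=0$. Then
$$Xw=(1+tR)w+t^2a_{l-1}\,QR'Rw.$$
The operator $R$ acts as $t$ on the first term, because $(R-t)(1+tR)$ vanishes on $\ker E$. It acts as $t$ on the second, because $RR'Rw=R'RR'w=tR'Rw$. Since also $PXw=Xw$, we have $Xw\in S_{l+1}$. This finishes the case of $gl(N)$.

**Pure-trace part.** The orthogonal complement of the vectors just treated is $\ker P+\operatorname{im}E$. Clearly $X$ kills $\ker P$. It remains to show $XE=0$, or, after transposing, $EX=0$.

Closing the last slot in (4) gives
$$\operatorname{cl}P_l=\mu_lP_{l-1},\qquad\text{where}\quad a_l\mu_l=D+ta_{l-1}\nu^{-1}+\gamma_{l-1}.\tag{6}$$
Multiply (5) on the left by $E$. The second term vanishes, since $ER'RP=EE'P=0$. By (2) and (3), the other terms give
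$$EX=(1+s+\gamma_{l-1}+\gamma_l\mu_l)\,EP.$$
So we need only the scalar identity
$$\gamma_l\mu_l=-(1+s+\gamma_{l-1}).\tag{7}$$

Write $u=t^{2l-2}$ and $\gamma=\gamma_{l-1}$. The definitions of $D$ and $\gamma$ can be written as
$$s(t^2-1)D=(1+s)(t^2-s),\qquad u+s+s\gamma=u(1+s+\gamma).$$
Multiplying the formula for $a_l\mu_l$ by $s(t^2-1)$ therefore gives
$$\begin{aligned}(s-t^{2l})\gamma_l\mu_l&=(1+s)(t^2-s)+t^2(u-1)+s(t^2-1)\gamma\\&=t^2(u+s+s\gamma)-s(1+s+\gamma)\\&=(t^{2l}-s)(1+s+\gamma).\end{aligned}$$
This is (7). ∎

### Proof of (a) and (b)

(a) The matrices $M^{(l)}$, and hence all $P_l$, have entries in $\mathbb R[[h]]$. At $h=0$, the relations $R_iP_l=tP_l$ and $E_iP_l=0$ show that the image consists of classical symmetric or antisymmetric tensors, traceless in the case of $so(N)$. Every $M$ fixes these tensors. So $P_l$ reduces to the classical projector. Its rank equals its trace, an integer that can be read off at $h=0$.

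Any other idempotent with the stated properties has image $S_l$ and kills $S_l^\perp=\sum_i\operatorname{im}(R_i-t)$. It therefore equals $P_l$.

(b) The pairing $(\beta,\alpha)=\beta^TG\alpha$ contracts $\beta\otimes\alpha$ with $l$ nested caps. Two applications of the last relation in (1) give $(R_i\beta,\alpha)=(\beta,R_{l-i}\alpha)$, that is, $R_iG=GR_{l-i}$. Thus both $G$ and $G^T$ preserve $S_l$, so both commute with its orthogonal projector. ∎

## 3. The Hodge map and the Laplacian

### Setting

Now take $so(N)$ and $t=-q^{-1}$. The exterior algebra has generators $\xi^i$ and relations $(1-\Pi^-)^{ij}_{kl}\xi^k\xi^l=0$. The projector $P_p$ kills these relations. It is also congruent to the identity modulo them, because every $M$ is. So we identify exterior $p$-forms with $S_p$, by
$$\xi^{i_1}\cdots\xi^{i_p}=P_p(e_{i_1}\otimes\dots\otimes e_{i_p}).$$

Let $\mathcal H$ be the algebra over $\mathbb C[[h]]$ generated by the coordinates $x^i$, the derivatives $\partial_i$, and the invariant dilatation operators $\Lambda^{\pm1}$. The operator-valued $p$-forms are $\mathcal{DC}^p=S_p\otimes\mathcal H$, with $S_p$ now taken over $\mathbb R[[h]]$. Put
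$$\partial^i=g^{ij}\partial_j,\qquad \Box=g^{ij}\partial_j\partial_i,\qquad d=\xi^i\partial_i.$$
These act by left multiplication. We use the following standard relations ([CSW]; [OZ, (2.11)–(2.13), (3.7), (4.4), (4.5)]), in which $(y,\kappa)$ is $(x,q)$ or $(\partial,q^{-1})$:
$$y^a\xi^i=\kappa R^{ai}_{jb}\,\xi^jy^b,\qquad \Lambda y^a=\kappa^{-1}y^a\Lambda,\qquad \Lambda\xi^i=\xi^i\Lambda,\tag{8}$$
$$(\Pi^-)^{ij}_{kl}\,\partial_j\partial_i=0,\qquad d\,\xi^i=-\xi^id,\qquad \Box\,\xi^i=q^{-2}\xi^i\,\Box.\tag{9}$$
Recall also that $R$ is the braiding of the $U_qso(N)$-module $V$, and that $\cup$ and $\cap$ are module maps.

Put $\chi_p=q^{p-N/2}+q^{N/2-p}$. Then $\gamma_p=-(q-q^{-1})q^{-N/2}[p]/\chi_p$. Define
$$\langle p\rangle=\frac{\gamma_p}{\gamma_1}=[p]\,\frac{\chi_1}{\chi_p},\qquad \langle p\rangle!=\langle1\rangle\cdots\langle p\rangle.$$
Since $[p]+[N-p]=[N/2]\chi_p$ and $\chi_p=\chi_{N-p}$, we have $\langle p\rangle+\langle N-p\rangle=D$. The case $l=1$ of (7) reads $\gamma_1D=-(1+s)$. So (7) takes the classical form
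$$\langle p+1\rangle\,\mu_{p+1}=D-\langle p\rangle=\langle N-p\rangle.\tag{10}$$

By Theorem 1(a), $S_N$ is a line and $S_{N+1}=0$. Let $\varepsilon$ span $S_N$, with Fiore's final normalization $\varepsilon^T\varepsilon=\langle N\rangle!$. Write $\cup^{(r)}$ and $\cap^{(r)}$ for $r$ nested cups and caps. For $\alpha\in V^{\otimes p}$ put
$$\sharp\alpha=(1\otimes\varepsilon^T)(\cup^{(N-p)}\otimes\alpha),\qquad \star\alpha=\frac{\sharp\alpha}{\langle N-p\rangle!}.\tag{11}$$
Note that $\sharp P_p=\sharp$. The Hodge map is
$$*(\alpha f)=(\star\alpha)\,L^{2p-N}f,\qquad L=q^{-N/2}\Lambda,\quad \alpha\in S_p,\ f\in\mathcal H.$$
In indices this is exactly Fiore's formula, with his constants:
$$*(\xi^{i_1}\cdots\xi^{i_p})=q^{-N(p-N/2)}c_p\,\xi^{i_{p+1}}\cdots\xi^{i_N}\,\varepsilon_{i_N\dots i_{p+1}}{}^{i_1\dots i_p}\Lambda^{2p-N},$$
$$c_p=\frac1{\langle N-p\rangle!}=\frac1{[N-p]!}\prod_{l=p}^{N-1}\frac{\chi_l}{\chi_1}.$$

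**Theorem 2.** The map $*:\mathcal{DC}^p\to\mathcal{DC}^{N-p}$ is $\mathcal H$-bilinear and $U_qso(N)$-covariant, and $*^2=1$. With $\delta=-{*}d{*}$, in every degree,
$$d\delta+\delta d=-q^2\,\Box\,\Lambda^2.$$

Fiore also writes the right side as $-q^{-N}\hat\partial\cdot\hat\partial$, using the conjugate derivatives. This is the same element of $\mathcal H$, by the identity $\hat\partial\cdot\hat\partial=q^{N-2}\Lambda^2\Box$ of [OZ, (A.2)]. The operator called $\Lambda$ there is our $\Lambda^{-2}$.

### Two lemmas

Define the interior product by $\iota_i\alpha=\langle p\rangle\cap_p(\alpha\otimes e_i)$ for $\alpha\in S_p$, with $\iota_i=0$ on $S_0$.

**Lemma 3.** The map $\star$ is a module map $S_p\to S_{N-p}$. It satisfies
$$\star^2=1,\qquad \star(\alpha\xi^i)=(-1)^{N-1}\iota_i\star\alpha.$$

*Proof.* Let $I$ be the increasing list of all $N$ indices. Then $\varepsilon^I\neq0$, as one sees at $h=0$. So the one-dimensional module $S_N$ has weight zero, and $\varepsilon$ is invariant.

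By Theorem 1(b), $G\varepsilon$ is a multiple of $\varepsilon$. The form of $g$ gives $(G\varepsilon)^I=\varepsilon^I$, so $G\varepsilon=\varepsilon$. Hence $(\beta,\sharp\alpha)=\varepsilon^T(\beta\otimes\alpha)=(\beta\otimes\alpha,\varepsilon)$ for all $\beta$. In other words,
$$\sharp\alpha=(\cap^{(p)}\otimes1)(\alpha\otimes\varepsilon).\tag{12}$$
This is a module map with values in $S_{N-p}$.

Apply $\sharp$ first in the form (11) and then in the form (12). The composite is $\varepsilon\varepsilon^T=\langle N\rangle!\,P_N$ with its first $N-p$ slots closed. By the mirror image of (6), and by (10), on $S_p$ we have
$$\sharp^2=\langle N\rangle!\,\mu_N\cdots\mu_{p+1}=\langle p\rangle!\,\langle N-p\rangle!.$$
Thus $\star^2=1$.

Braiding with an invariant vector is the flip, so $v\otimes\varepsilon=R_1\cdots R_N(\varepsilon\otimes v)$ for $v\in V$. By (1),
$$\cap_1R_1R_2\cdots R_N=\nu\,\cap_NR_{N-1}^{-1}\cdots R_1^{-1}.$$
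Since $\nu(-q)^{N-1}=(-1)^{N-1}$, it follows that
$$\cap_1(v\otimes\varepsilon)=(-1)^{N-1}\cap_N(\varepsilon\otimes v).\tag{13}$$
For $p<N$, equations (12) and (13) give
$$\sharp(\alpha\otimes e_i)=(-1)^{N-1}\cap_{N-p}(\sharp\alpha\otimes e_i).$$
Dividing by $\langle N-p-1\rangle!$ proves the last claim. For $p=N$, both sides of that claim vanish. ∎

**Lemma 4 (Clifford relation).** Let $\alpha\in S_p$, and let $z=z^{ij}e_i\otimes e_j$ satisfy $\Pi^-z=0$. Then
$$\big(\iota_j(\alpha\xi^i)+(\iota_i\alpha)\xi^j\big)z^{ij}=\alpha\,g_{ij}z^{ij}.$$

*Proof.* For $p=0$ this is the definition of $\iota_j$. For $p\ge1$, put $w=\alpha\otimes z$. The left side is
$$\langle p+1\rangle\cap_{p+1}P_{p+1}w+\langle p\rangle\,P_p\cap_pw.$$
Again we treat the pure-trace and traceless parts separately.

If $z=\cup$, the expression equals $(\langle p+1\rangle\mu_{p+1}+\langle p\rangle)\alpha=D\alpha$, by (10).

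If $\cap z=0$, then $R^{-1}z=q^{-1}z=-tz$. By (1),
$$\cap_{p+1}w=0,\qquad \cap_{p+1}R_pw=-t\cap_pw,\qquad \cap_{p+1}E_pw=\cap_pw.$$
Theorem 1 therefore gives
$$\cap_{p+1}P_{p+1}w=\frac{\gamma_p-t^2a_p}{a_{p+1}}\,P_p\cap_pw.$$
The numbers $b_p=a_p/\gamma_p=(s-t^{2p})/\big(s(t^2-1)\big)$ satisfy $b_{p+1}=t^2b_p-1$. So the fraction equals $-\gamma_p/\gamma_{p+1}=-\langle p\rangle/\langle p+1\rangle$, and the two terms cancel. ∎

### Proof of Theorem 2

The map $*$ is right $\mathcal H$-linear by definition. It is covariant because it is built from $g$, $\varepsilon$ and $\Lambda$, which are invariant. Lemma 3 gives $*^2=1$.

For left linearity, let $\alpha\in S_p$, and suppose the braiding sends $e_a\otimes\alpha$ to $\sum_b\alpha_b\otimes e_b$. By naturality it sends $e_a\otimes\star\alpha$ to $\sum_b\star\alpha_b\otimes e_b$. By (8),
$$*(y^a\alpha)=\kappa^p(\star\alpha_b)L^{2p-N}y^b=\kappa^{N-p}(\star\alpha_b)\,y^bL^{2p-N}=y^a\,{*\alpha}.$$
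Also $*(\Lambda\alpha)=\Lambda\,{*\alpha}$. So $*$ is bilinear.

Finally, (8), (9) and Lemma 3 give
$$d\alpha=(-1)^p(\alpha\xi^i)\,\partial_i,$$
$$\delta\alpha=-(-1)^{N-p}\star\!\big((\star\alpha)\xi^i\big)\,L^{N-2p+2}\,\partial_i\,L^{2p-N}=(-1)^pq^{2-2p}(\iota_i\alpha)\,\partial_i\Lambda^2.$$
By (9), Lemma 4 applies with $z^{ij}=\partial_j\partial_i$. Therefore
$$\begin{aligned}(\delta d+d\delta)\alpha&=-q^{2-2p}\big(\iota_j(\alpha\xi^i)+(\iota_i\alpha)\xi^j\big)\,\partial_j\partial_i\Lambda^2\\&=-q^{2-2p}\,\alpha\,\Box\Lambda^2\\&=-q^2\,\Box\Lambda^2\alpha.\end{aligned}$$
Both sides are right $\mathcal H$-linear, so the identity holds on all of $\mathcal{DC}^p$. ∎

## 4. Two complements

Neither is needed for the proofs above.

**The $\varepsilon$-tensor formula [F, Proposition 3].** Allow any normalization of $\varepsilon$. Closing the first $N-p$ slots of $\varepsilon\varepsilon^T$, as in Lemma 3, gives $d_p^{-1}P_p$, where
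$$d_p=\frac{\langle N\rangle!}{\langle p\rangle!\,\langle N-p\rangle!\;\varepsilon^T\varepsilon}.$$
For $so(N)$ this equals $d_0\frac{[N]!}{[p]![N-p]!}\frac{\chi_p}{\chi_0}$. In particular, any constants with $c_pc_{N-p}=d_p$ give an involutive Hodge map. The proofs of bilinearity and covariance do not depend on the constants.

For $so(N)$, closing the first slot is the weighted trace $\operatorname{tr}_1(U_1^{-1}\,\cdot\,)$, with $U=\operatorname{diag}(q^{-2\rho_i})$. For $gl(N)$, use this trace with $U=\operatorname{diag}(q^{2i-N-1})$. It sends $1$ to $[N]$ and $R_1$ to $q^N$. Theorem 1 then gives
$$\mu_l=\frac{[N]+ta_{l-1}q^N}{a_l}=\frac{[N-l+1]}{[l]}.$$
So the same formula for $d_p$ holds with $\langle p\rangle=[p]$.

In both cases $\varepsilon^{iK}=(-1)^{N-1}U_i\,\varepsilon^{Ki}$, where $U_i$ is the $i$-th diagonal entry. For $so(N)$ this is (13). For $gl(N)$ it follows from $\varepsilon^I\propto(-q)^{\operatorname{inv}(I)}$ on permutations $I$. Write $U_K$ for the product of the $U_k$ over a multi-index $K$. Applying the cyclic identity $N$ times shows that $U_KU_J=1$ whenever $\varepsilon^{KJ}\ne0$. Hence
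$$(P_p)^I_J=d_p\,U_J\sum_K\varepsilon^{KI}\varepsilon^{KJ}=(-1)^{p(N-1)}d_p\sum_K\varepsilon^{JK}\varepsilon^{KI}.$$
These are Fiore's first two formulas. His third is $P_p=d_p\sharp^2$.

**Agreement with the frame definition.** Fiore initially defines $*$ on one-forms $\theta^a=L^{-1}T^a_i\xi^i$ that commute with $\mathcal H$. We normalize them as in the proof of his Proposition 7. Here $T=(\rho\otimes\varphi)(\mathcal R^{-1})$, where $\rho$ is the vector representation, $\mathcal R$ is the universal $R$-matrix, and $\varphi$ realizes $U_qso(N)$ in $\mathcal H$. Thus
$$\theta^{a_1}\cdots\theta^{a_p}=L^{-p}\,T^{a_p}_{i_p}\cdots T^{a_1}_{i_1}\,\xi^{i_1}\cdots\xi^{i_p}.$$
The product of $T$'s is the matrix $(\rho^{\otimes p}\otimes\varphi)(\mathcal R^{-1})$, and module maps intertwine these matrices. Our bilinear map $*$ therefore acts on $\theta$-monomials by the same coefficients as $\star$ acts on $\xi$-monomials. This is Fiore's definition. In particular, $*1$ is his volume form $dV$.
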